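# Convex functions are determined by their slope and their Crandall–Pazy direction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Daniilidis, Salas and Tapia-García asked whether a lower semicontinuous convex function $f$ on a Hilbert space, possibly unbounded below, is determined up to an additive constant by its slope and its Crandall–Pazy direction $p_f$. We prove that it is. More precisely, if $f$ and $g$ have the same slope, then they have the same domain and $f-g$ is Lipschitz with constant exactly $\|p_f-p_g\|$. The proof is purely metric. For two functionals with EVI gradient flows and equal slopes, the Lipschitz constant of the difference equals the linear rate at which the two flows separate. We deduce determination theorems in Hadamard spaces and for viscous Hamilton–Jacobi equations. We also prove stability theorems that need neither minimizers nor a lower bound.

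## 1. Introduction

### The problem

Let $(X,d)$ be a metric space and let $f:X\to(-\infty,+\infty]$ be proper and lower semicontinuous (lsc). The *slope* of $f$ at $x\in\operatorname{dom}f$ is
$$
s_f(x)=\limsup_{z\to x}\frac{(f(x)-f(z))_+}{d(x,z)}.
$$
It is $0$ at isolated points of $X$ that lie in the domain, and $+\infty$ outside the domain. We put $m_f=\inf s_f$.

If $f$ is convex on a real Hilbert space $H$, then $s_f(x)=\operatorname{dist}(0,\partial f(x))$. The closure of the range of $\partial f$ is convex [Br, Théorème 2.2]. Its element of least norm is the *Crandall–Pazy direction* $p_f$. Thus $\|p_f\|=m_f$, and $p_f=0$ whenever $f$ is bounded below.

The functions $t$ and $-t$ on $\mathbb R$ show that the slope alone does not determine a convex function up to a constant. Daniilidis, Salas and Tapia-García [DST2, §1] posed the following question and left its general case open.

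> **Question.** Let $f,g:H\to(-\infty,+\infty]$ be proper, lsc and convex, with $s_f=s_g$ and $p_f=p_g$. Is $f=g+\mathrm{const}$?

This is the uniqueness problem for convex solutions of the eikonal equation $s_u=\ell$ with a Neumann-type condition at infinity.

### Previous results

For convex functions that are **bounded below**, equal slopes imply equality up to a constant. This was proved by Boulmezaoud, Cieutat and Daniilidis [BCD] for $C^2$ functions on Hilbert spaces, by Pérez-Aros, Salas and Vilches [PSV] for lsc functions, and by Thibault and Zagrodny [TZ] in Banach spaces. The nonconvex metric versions [DS, DLS] also require a lower bound. González-Sanz and Konen [GK] adapted the method to prove that spatial depth characterizes probability measures.

**Without a lower bound**, the best results I know are those of [DST2]. They answer the Question positively in two cases:

- $f$ and $g$ are real-valued and of class $C^{1,1}_{\rm loc}$ (their Theorem 3.1);
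- the Crandall–Pazy direction is attained as a subgradient (their Section 4).

These cases leave out, for instance, general $C^1$ convex functions on $\mathbb R^2$.

### New results

Below, $\operatorname{Lip}(f-g)$ is the least Lipschitz constant of $f-g$ on the common domain.

**Theorem A.** *Let $f,g:H\to(-\infty,+\infty]$ be proper lsc convex functions on a real Hilbert space, with $s_f=s_g$. Then $\operatorname{dom}f=\operatorname{dom}g$ and*
$$
\operatorname{Lip}(f-g)=\|p_f-p_g\|.
$$
*In particular, $f=g+\mathrm{const}$ if and only if $p_f=p_g$.*

This answers the Question in full. It also shows that $u\mapsto p_u$ embeds the convex solutions of $s_u=\ell$, modulo constants, isometrically into a sphere of $H$.

The difference $f-g$ need not be affine. For example, on $\mathbb R^2$ take $f=e^{x_1}+x_2$ and $g=\int_0^{x_1}\sqrt{1+e^{2t}}\,dt$. These have equal slopes, $p_f=(0,1)$, $p_g=(1,0)$ and $\operatorname{Lip}(f-g)=\sqrt2$.

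Theorem A is a case of a metric theorem. EVI flows are defined in Section 2.

**Theorem B.** *Let $f,g$ be proper lsc functions on a complete metric space, with EVI flows $S$ and $T$. Suppose that $s_f^2=s_g^2+c$ everywhere, for some $c\in\mathbb R$. Then $\operatorname{dom}f=\operatorname{dom}g$, and $L=\operatorname{Lip}(f-g)$ is finite. For all $x,y\in\overline{\operatorname{dom}f}$,*
$$
d(S_tx,T_ty)\le d(x,y)+Lt\quad(t\ge0),\qquad \lim_{t\to\infty}\frac{d(S_tx,T_ty)}{t}=L.
$$

So the two flows either coincide or separate at a linear rate. Here are two applications outside Hilbert spaces.

**Corollary C.** *Let $f,g$ be proper, lsc and geodesically convex on a complete CAT(0) space, with $s_f=s_g$. Put $m=m_f$.*

1. *If $m=0$, then $f=g+\mathrm{const}$.*
2. *If $m>0$, let $\xi_f$ be the unique point at infinity represented by a unit-speed ray $\sigma$ with $f(\sigma(a))/a\to-m$, and define $\xi_g$ likewise. Then, with $\angle$ the angular metric at infinity,*
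$$
\operatorname{Lip}(f-g)=2m\sin\big(\angle(\xi_f,\xi_g)/2\big).
$$

**Corollary D.** *Let $V,W\in C^2(\mathbb R^n)$ be convex, and suppose that*
$$
|\nabla V|^2-2\Delta V=|\nabla W|^2-2\Delta W+c
$$
*for a constant $c$. Then $\operatorname{Lip}(V-W)=|p_V-p_W|$ and $c=|p_V|^2-|p_W|^2$.*

No growth condition is imposed in Corollary D. Substituting $u=e^{-V/2}$, it implies for example that a bounded, positive, log-concave $C^2$ solution of $\Delta u=Qu$ on $\mathbb R^n$ is, up to scaling, the only positive log-concave $C^2$ solution.

The last result concerns stability. Daniilidis and Drusvyatskiy [DD] proved stability under uniform convergence of slopes on bounded sets, for continuous convex functions with minimizers. They asked about lsc functions that are only bounded below. In finite dimensions, [DST1] treats epi-convergence of slopes when the limit function is bounded below. The other stability results surveyed in [DST2, §1] also assume a lower bound.

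**Theorem E.** *Let $f,f_k$ be proper lsc convex functions on $H$. Assume that $p_f=0$ or that $p_{f_k}\to p_f$.*

1. *Suppose that $s_{f_k}\to s_f$ uniformly on bounded sets. That is, for each bounded $B$ and $\varepsilon>0$, both $s_{f_k}\le s_f+\varepsilon$ and $s_f\le s_{f_k}+\varepsilon$ hold on $B$ for large $k$. Then there are constants $c_k$ such that $f_k-c_k\to f$ uniformly on every bounded set on which $f$ is bounded above.*
2. *If $\dim H<\infty$ and $s_{f_k}$ epi-converges to $s_f$, then $f_k-c_k$ epi-converges to $f$ for suitable constants $c_k$.*

### The idea

The starting point is the argument of [GK, §3], which builds on [PSV]. For smooth functions put $\psi=f-g$. Equality of slopes says that
$$
\langle\nabla\psi,\nabla f+\nabla g\rangle=0,
$$
so $\psi$ is conserved along the gradient flow of the sum $f+g$. In [GK] the trajectories end at minimizers of $f+g$, where the values of $\psi$ can be compared. In our problem they may escape to infinity.

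We therefore double the variables and follow the gradient flow $(x_t,y_t)$ of the sum $f(x)+g(y)$. The identity above can be rewritten as
$$
\langle\nabla\psi,\nabla f\rangle=-\langle\nabla\psi,\nabla g\rangle=\tfrac12\|\nabla\psi\|^2 .
$$
Hence $\psi(y_t)-\psi(x_t)$ increases. The sign of these derivatives is already used in [PSV]. The new point is that the increase is fast enough to compensate for the separation of the trajectories: once positive, the quotient
$$
\frac{\psi(y_t)-\psi(x_t)}{d(x_t,y_t)}
$$
is nondecreasing. The Lipschitz constant of $\psi$ can therefore be read off at infinity.

The proof in [DST2] shows that $\|\nabla\psi\|$ is monotone along a single trajectory, by differentiating the slope identity. Our two-point version needs no derivatives of $f$ or $g$.

**Remark.** Some geometric hypothesis is necessary. In $\mathbb R^2$ with the $\ell^1$ norm, the functions $x_1+|x_2|$ and $x_1+|x_2-1|$ both have slope $1$ everywhere, and their subdifferentials have the same range. I do not treat non-Hilbert Banach spaces with strictly convex dual.

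## 2. Background on EVI flows

Let $X$ be a complete metric space, let $f$ be proper and lsc, and write $\Omega_f=\{s_f<\infty\}$.

We say that $f$ *has an EVI flow* $S$ if every $x\in\overline{\operatorname{dom}f}$ is the starting point of a continuous curve $(S_tx)_{t\ge0}$ that lies in $\operatorname{dom}f$ for $t>0$ and satisfies the evolution variational inequality
$$
d^2(S_bx,z)-d^2(S_ax,z)\le 2\int_a^b\big(f(z)-f(S_tx)\big)\,dt
\qquad(0\le a\le b,\ z\in\operatorname{dom}f). \tag{EVI}
$$
Every proper lsc convex function on a Hilbert space has an EVI flow, namely its subgradient flow [Br]. The same holds for geodesically convex functions on complete CAT(0) spaces ([Ma], [AGS, Theorem 4.0.4]).

We use the following standard properties; see [MS, §3], in particular Theorem 3.5 and the proposition following it.

- **(F1)** $S$ is a semigroup of $1$-Lipschitz maps. For $t>0$ we have $S_tx\in\Omega_f$, and $f(S_tx)\to f(x)$ as $t\downarrow0$.
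- **(F2)** $f(z)\ge f(x)-s_f(x)\,d(x,z)$ for all $x\in\Omega_f$ and $z\in X$.
- **(F3)** The map $t\mapsto s_f(S_tx)$ is nonincreasing and right-continuous. For $x\in\operatorname{dom}f$,
$$
f(S_tx)=f(x)-\int_0^ts_f(S_ax)^2\,da,\qquad d(x,S_tx)\le\int_0^ts_f(S_ax)\,da.
$$
- **(F4)** $s_f(S_tx)^2\le s_f(z)^2+d^2(x,z)/t^2$ for all $t>0$ and $z\in\Omega_f$.

Let $x\in\Omega_f$. By (F3), $f(S_tx)\ge f(x)-t\,s_f(x)^2$. Inserting this in (EVI) gives
$$
d^2(S_hx,z)\le d^2(x,z)+2h\big(f(z)-f(x)\big)+h^2s_f(x)^2\qquad(h\ge0,\ z\in\operatorname{dom}f). \tag{1}
$$
By (F4), $s_f(S_tx)\to m_f$. Hence, as $t\to\infty$,
$$
f(S_tx)=-m_f^2\,t+o(t),\qquad d(x,S_tx)\le m_f\,t+o(t). \tag{2}
$$

## 3. The two-point inequality

Let $f$ and $g$ have EVI flows $S$ and $T$. On $\Omega_f\cap\Omega_g$ put
$$
\psi=f-g,\qquad e=s_f^2-s_g^2 .
$$

**Lemma 1.** *Let $U\subset X$ be open, and suppose that $s_f\le s_g+C$ and $s_g\le s_f+C$ on $U$ for some constant $C$. Let $x,y\in U\cap\Omega_f$, and suppose that $x_t=S_tx$ and $y_t=T_ty$ stay in $U$ for $0\le t\le\tau$. Put*
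$$
r(t)=d(x_t,y_t),\qquad D(t)=\psi(y_t)-\psi(x_t).
$$
*Then $r$ and $D$ are Lipschitz on $[0,\tau]$. For almost every $t$ with $r(t)>0$, and every $\lambda\ge0$,*
$$
r'\le \frac Dr, \tag{3}
$$
$$
(D-\lambda r)'\ \ge\ \lambda\,\frac{D-\lambda r}{r}+\frac{e(x_t)-e(y_t)}2 . \tag{4}
$$

*Proof.* By (F3), both curves are Lipschitz, and $s_f(x_t)$ and $s_g(y_t)$ are bounded. By hypothesis, $s_g(x_t)$ and $s_f(y_t)$ are then bounded too. By (F2), $f$ and $g$ are Lipschitz along both curves. So $r$ and $D$ are Lipschitz.

Fix $t<\tau$ at which $r$ and $D$ are differentiable and $r(t)>0$. For the rest of the proof write $x,y,r,D$ for $x_t,y_t,r(t),D(t)$, and let $h\downarrow0$.

For $w\in\{x,y\}$, the points $S_hw$ and $T_hw$ are at distance $O(h)$ from $w$. For small $h$ they lie in $U$, so both slopes are bounded at these points. By (F2), the values of $f$ and $g$ there differ by $O(h)$ from their values at $w$.

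*Step 1: the direct and the exchanged pair.* Apply (1) first to $f$ and then to $g$:
$$
\begin{aligned}
d^2(S_hx,T_hy)&\le d^2(x,T_hy)+2h\big(f(T_hy)-f(x)\big)+O(h^2)\\
&\le r^2+2h\big(g(x)-g(y)+f(y)-f(x)\big)+O(h^2)\\
&=r^2+2hD+O(h^2).
\end{aligned}
$$
The left side is $r(t+h)^2$, so (3) follows.

Exchanging $x$ and $y$ changes the sign of $D$. The same computation therefore gives $d^2(S_hy,T_hx)\le r^2-2hD+O(h^2)$, and hence
$$
d(T_hx,S_hy)\le r-hD/r+O(h^2).
$$
Put $\alpha=d(S_hx,T_hx)$ and $\beta=d(S_hy,T_hy)$. The triangle inequality along the points $S_hx,\ T_hx,\ S_hy,\ T_hy$ gives
$$
\alpha+\beta\ \ge\ r(t+h)-r+hD/r+O(h^2). \tag{5}
$$

*Step 2: the change in $\psi$.* Apply (1) to $g$ at $x$, with $z=S_hx$:
$$
\alpha^2\le d^2(x,S_hx)+2h\big(g(S_hx)-g(x)\big)+h^2s_g(x)^2 .
$$
By (F3), $d(x,S_hx)\le h\,s_f(x)$ and $f(S_hx)-f(x)=-h\,s_f(x)^2+o(h)$. Substituting $g=f-\psi$, we obtain
$$
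\alpha^2\le 2h\big(\psi(x)-\psi(S_hx)\big)-h^2e(x)+o(h^2).
$$
The same argument at $y$, with $f$ and $g$ exchanged, gives
$$
\beta^2\le 2h\big(\psi(T_hy)-\psi(y)\big)+h^2e(y)+o(h^2).
$$
Adding the two inequalities,
$$
D(t+h)-D\ \ge\ \frac{\alpha^2+\beta^2}{2h}+h\,\frac{e(x)-e(y)}2+o(h). \tag{6}
$$

*Step 3: conclusion.* Since $(\alpha-\lambda h)^2+(\beta-\lambda h)^2\ge0$, we have
$$
\frac{\alpha^2+\beta^2}{2h}\ge\lambda(\alpha+\beta)-\lambda^2h.
$$
Together with (5) and (6), this gives
$$
D(t+h)-D-\lambda\big(r(t+h)-r\big)\ \ge\ h\Big(\lambda\frac Dr-\lambda^2+\frac{e(x)-e(y)}2\Big)+o(h).
$$
Divide by $h$ and let $h\downarrow0$ to obtain (4). ∎

We will use the following observation twice: if $D(t)-\lambda r(t)>0$, then $r(t)>0$, because $r(t)=0$ forces $D(t)=0$.

## 4. Proofs of Theorems A and B

### Proof of Theorem B

The sets $\Omega_f$ and $\Omega_g$ coincide; call this set $\Omega$. By (F1), $\Omega$ is dense in both domains. Lemma 1 applies with $U=X$, $C=\sqrt{|c|}$ and any $\tau$. Since $e\equiv c$, the last term in (4) vanishes.

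For $x,y\in\overline\Omega$ define
$$
\rho=\liminf_{t\to\infty}\frac{d(S_tx,T_ty)}t .
$$
This number does not depend on $x$ and $y$ by (F1), and it is finite by (2).

*Step 1: the quotient is monotone.* Take $x,y\in\Omega$ with $\psi(y)>\psi(x)$. Use the notation of Lemma 1, and put $q=D/r$ wherever $r>0$.

Let $0<\lambda<q(0)$. The function $E=D-\lambda r$ is locally Lipschitz and $E(0)>0$. By (4), $E'\ge0$ almost everywhere on $\{E>0\}$. Hence $E(t)\ge E(0)>0$ for all $t$. Thus $r(t)>0$ and $q(t)>\lambda$ for all $t$.

Letting $\lambda\uparrow q(0)$ gives $q(t)\ge q(0)$. Restarting the argument at any later time shows that $q$ is nondecreasing. By (F2),
$$
q(t)\le s_f(y_t)+s_g(x_t),
$$
and the right side is bounded. So $q(t)$ increases to a finite limit $q_\infty$.

*Step 2: $\psi$ is $\rho$-Lipschitz on $\Omega$.* Keep $0<\lambda<q(0)$. Inequality (4) reads $E'\ge\lambda(q-\lambda)$. Therefore
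$$
(q_\infty-\lambda)\,r(t)\ \ge\ E(t)\ \ge\ \lambda\int_0^t\big(q(a)-\lambda\big)\,da .
$$
Divide by $t$ and let $t\to\infty$. This gives $(q_\infty-\lambda)\rho\ge\lambda(q_\infty-\lambda)$. Since $q_\infty>\lambda$, we get $\rho\ge\lambda$.

Hence $q(0)\le\rho$, that is, $\psi(y)-\psi(x)\le\rho\,d(x,y)$. So $L_0:=\operatorname{Lip}(\psi|_\Omega)\le\rho$.

*Step 3: the reverse bound.* For arbitrary $x,y\in\Omega$, (3) gives $r'\le L_0$ almost everywhere on $\{r>0\}$. Therefore
$$
d(S_tx,T_ty)\le d(x,y)+L_0t .
$$
By (F1) this extends to $x,y\in\overline\Omega$. Thus $\limsup_{t\to\infty} d(S_tx,T_ty)/t\le L_0\le\rho$. So the limit exists and equals $L_0$.

*Step 4: the domains.* Extend $\psi|_\Omega$ to an $L_0$-Lipschitz function $\bar\psi$ on $\overline\Omega$. For $x\in\operatorname{dom}f$, lower semicontinuity of $g$ and (F1) give
$$
g(x)\le\liminf_{t\downarrow0}g(S_tx)=\lim_{t\downarrow0}\big(f(S_tx)-\psi(S_tx)\big)=f(x)-\bar\psi(x).
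$$
Symmetrically, $f(x)\le g(x)+\bar\psi(x)$ for $x\in\operatorname{dom}g$. So the domains coincide, $f-g=\bar\psi$ on them, and $L=L_0$. ∎

### Proof of Theorem A

Let $\partial^\circ f(x)$ be the element of least norm of $\partial f(x)$. Since $p_f$ is the projection of $0$ onto the closed convex set $\overline{\partial f(H)}$, every $\zeta$ in this set satisfies
$$
\langle\zeta,p_f\rangle\ge\|p_f\|^2,\qquad\text{and hence}\qquad\|\zeta-p_f\|^2\le\|\zeta\|^2-\|p_f\|^2. \tag{7}
$$
The velocity of $S_tx$ is $-\partial^\circ f(S_tx)$ for almost every $t$ [Br]. By (F4) and (7), $\partial^\circ f(S_tx)\to p_f$. This gives the classical limit $S_tx/t\to-p_f$. Likewise $T_ty/t\to-p_g$.

Theorem B now gives $\operatorname{dom}f=\operatorname{dom}g$ and
$$
\operatorname{Lip}(f-g)=\lim_{t\to\infty}\frac{\|S_tx-T_ty\|}{t}=\|p_f-p_g\|. \qquad ∎
$$

## 5. Proofs of Corollaries C and D

To apply Theorem B we must locate each flow up to an error $o(t)$.

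**Lemma 2.** *Let $f$ have an EVI flow $S$, let $x\in\Omega_f$, and let $\kappa\ge m_f$. Suppose that points $z_t$ satisfy*
$$
d(x,z_t)\le\kappa t+o(t),\qquad f(z_t)\le-\kappa^2t+o(t).
$$
*Then $\kappa=m_f$ and $d(S_tx,z_t)=o(t)$.*

*Proof.* By (EVI) and (2),
$$
0\le d^2(S_tx,z_t)\le d^2(x,z_t)+2tf(z_t)-2\int_0^tf(S_ax)\,da\le\big(m_f^2-\kappa^2+o(1)\big)t^2 .
$$
Both claims follow. ∎

### Proof of Corollary C

If $m=0$, then (2) gives $d(S_tx,T_tx)=o(t)$, and Theorem B gives $L=0$.

Let $m>0$. The existence of a steepest ray is known in this setting (see [KM, CL]). We include a proof that covers lsc functions.

Fix $x\in\Omega_f$. Applying (F2) at a point of slope less than $m+\delta$ gives, for every $\delta>0$,
$$
f\ge-(m+\delta)\,d(x,\cdot)-C_\delta . \tag{8}
$$
Let $\sigma_t$ be the unit-speed geodesic from $x$ to $S_tx$, and let $\ell_t$ be its length. By (2) and (8), $\ell_t/t\to m$. By convexity,
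$$
f(\sigma_t(a))\le f(x)-(m-o(1))\,a\qquad(0\le a\le\ell_t), \tag{9}
$$
where the $o(1)$ term, as $t\to\infty$, does not depend on $a$.

Let $t,t'\to\infty$, put $R=\min(\ell_t,\ell_{t'})$, and let $w$ be the midpoint of $\sigma_t(R)$ and $\sigma_{t'}(R)$. Convexity, (9) and (8) give $d(x,w)\ge(1-o(1))R$. The CAT(0) inequality gives
$$
d^2(x,w)\le R^2-\tfrac14d^2\big(\sigma_t(R),\sigma_{t'}(R)\big).
$$
Therefore $d(\sigma_t(R),\sigma_{t'}(R))=o(R)$. By convexity of the metric, $d(\sigma_t(a),\sigma_{t'}(a))\to0$ for each fixed $a$.

So $\sigma_t$ converges pointwise to a unit-speed ray $\sigma$. By (9) and lower semicontinuity, $f(\sigma(a))\le f(x)-ma$. With (8), this gives $f(\sigma(a))/a\to-m$.

For any unit-speed ray $\sigma$ with this last property, Lemma 2 gives $d(S_tx,\sigma(mt))=o(t)$. The distance between two such rays is therefore sublinear. It is also convex, hence bounded. So $\xi_f$ is well defined.

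Let $\sigma_f$ and $\sigma_g$ be such rays for $f$ and $g$. By Theorem B,
$$
\operatorname{Lip}(f-g)=m\lim_{a\to\infty}\frac{d(\sigma_f(a),\sigma_g(a))}a .
$$
The limit equals $2\sin(\angle(\xi_f,\xi_g)/2)$ by [BH, Proposition II.9.8]. ∎

### Proof of Corollary D

Let $X=\mathcal P_2(\mathbb R^n)$, with $d$ the quadratic Wasserstein distance. For $\mu=\varphi^2\,dx$ with $\varphi\ge0$, put
$$
f(\mu)=\int\varphi^2\log\varphi^2\,dx+\int V\,d\mu ,
$$
and put $f(\mu)=+\infty$ if $\mu$ is not absolutely continuous. Define $g$ in the same way from $W$.

We use two known facts. First, $f$ is proper and lsc and has an EVI flow [AGS, §9.3 and Theorem 11.2.1]. Second, for $\mu\in\operatorname{dom}f$,
$$
s_f(\mu)^2=\int|2\nabla\varphi+\varphi\nabla V|^2\,dx,
$$
where the right side is read as $+\infty$ unless $\varphi\in H^1_{\rm loc}$ [AGS, Theorem 10.4.13]. The same facts hold for $g$.

*Step 1: $s_f^2=s_g^2+c$.* Suppose first that $\varphi\in H^1$ has compact support. By the Sobolev embedding, $\mu$ lies in both domains. Integration by parts gives
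$$
s_f(\mu)^2=\int\Big(4|\nabla\varphi|^2+\big(|\nabla V|^2-2\Delta V\big)\varphi^2\Big)dx=s_g(\mu)^2+c .
$$

Now let $\mu=\varphi^2dx\in\Omega_f$ be arbitrary. Choose $\chi\in C_c^\infty(\mathbb R^n)$ with $0\le\chi\le1$ and $\chi=1$ near $0$. Put
$$
\chi_k=\chi(\cdot/k),\qquad \varphi_k=\chi_k\varphi/\|\chi_k\varphi\|_2,\qquad \mu_k=\varphi_k^2\,dx .
$$
Then $\mu_k\to\mu$ in $X$. Moreover
$$
2\nabla(\chi_k\varphi)+\chi_k\varphi\nabla V=\chi_k(2\nabla\varphi+\varphi\nabla V)+2\varphi\nabla\chi_k
$$
converges in $L^2$ to $2\nabla\varphi+\varphi\nabla V$. Hence
$$
s_g(\mu_k)^2=s_f(\mu_k)^2-c\ \longrightarrow\ s_f(\mu)^2-c .
$$
Apply (F2) to $g$ at $\mu_k$ and use lower semicontinuity. For all $\nu\in X$ this gives
$$
g(\nu)\ge g(\mu)-\big(s_f(\mu)^2-c\big)^{1/2}d(\mu,\nu).
$$
Thus $\mu\in\operatorname{dom}g$ and $s_g(\mu)^2\le s_f(\mu)^2-c$. Exchanging $f$ and $g$ proves the claim.

*Step 2: the asymptotics of the flows.* Fix $\mu\in\Omega_f$ and put $\kappa=|p_V|$.

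Let $\delta>0$. A tangent plane at a point where $|\nabla V|\le\kappa+\delta$ gives $V(x)\ge-(\kappa+\delta)|x|-C_\delta$. By Jensen's inequality, the entropy of any $\nu\in X$ is at least $-\delta\int|x|\,d\nu-\log\int e^{-\delta|x|}dx$. Consequently
$$
f(\nu)\ge-(\kappa+2\delta)\,d(\mu,\nu)-C'_\delta .
$$
Taking $\nu=S_t\mu$ and using (2) gives $m_f^2\le(\kappa+2\delta)m_f$. Hence $m_f\le\kappa$.

Let $z_t$ be the translate of $\mu$ by $-tp_V$, so that $d(\mu,z_t)=\kappa t$. By (7), $V(x-tp_V)\le V(x)-\kappa^2t$. Entropy is translation invariant, so $f(z_t)\le f(\mu)-\kappa^2t$. Lemma 2 gives $m_f=|p_V|$ and $d(S_t\mu,z_t)=o(t)$.

The same holds for $g$ and $p_W$. Taking infima in Step 1 gives $c=|p_V|^2-|p_W|^2$. The two translates of $\mu$ are at distance $t|p_V-p_W|$, so Theorem B gives
$$
\operatorname{Lip}(f-g)=|p_V-p_W|.
$$

*Step 3: return to $\mathbb R^n$.* On the common domain, $(f-g)(\mu)=\int(V-W)\,d\mu$. Testing with uniform measures on small balls gives $\operatorname{Lip}(V-W)\le\operatorname{Lip}(f-g)$. Integrating against an optimal coupling gives the reverse inequality. ∎

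## 6. Proof of Theorem E

In both parts, the convergence of slopes implies $\limsup_k m_{f_k}\le m_f$. So if $p_f=0$, then $p_{f_k}\to0$. We may therefore assume $p_{f_k}\to p_f$ throughout. Write $m=m_f$, so that $m_{f_k}\to m$.

### Part 1

Let $S$ and $T^k$ be the flows of $f$ and $f_k$, and put $\psi_k=f-f_k$.

*Step 1: sets of bounded slope.* Let $B$ be bounded, with $s_f\le K$ on $B$. We show that the oscillation of $\psi_k$ on $B$ tends to $0$.

Fix $\delta>0$. Choose $z$ with $s_f(z)^2<m^2+\delta^2$. Then choose $\tau>0$ with $\|w-z\|\le\delta\tau$ for all $w\in B$. For $x,y\in B$, consider $x_t=S_tx$ and $y_t=T^k_ty$ on $[0,\tau]$. In this step, "for large $k$" is uniform in $x,y\in B$.

For large $k$ we have $s_{f_k}\le K+1$ on $B$. By (F3), both curves then stay in an open ball $U$ independent of $k,x,y$. For large $k$, both slopes are at most $K+2$ along both curves. Hence $|s_f^2-s_{f_k}^2|\le\eta_k$ along them, where $\eta_k\to0$ does not depend on $x,y$.

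By (F4), for large $k$ both $s_f(x_\tau)^2$ and $s_{f_k}(y_\tau)^2$ are at most $m^2+2\delta^2$. It follows that, for large $k$,
$$
s_f(y_\tau)^2-m^2\le4\delta^2,\qquad s_{f_k}(x_\tau)^2-m_{f_k}^2\le4\delta^2,\qquad\|p_f-p_{f_k}\|\le\delta .
$$
By (7), $\|\partial^\circ f(y_\tau)-\partial^\circ f_k(x_\tau)\|\le5\delta$.

Use the notation of Lemma 1 with $g=f_k$. The subgradient inequalities give
$$
D(\tau)\le\big\langle\partial^\circ f(y_\tau)-\partial^\circ f_k(x_\tau),\,y_\tau-x_\tau\big\rangle\le5\delta\,r(\tau).
$$
So $E=D-5\delta r$ satisfies $E(\tau)\le0$. By (4), $E'\ge-\eta_k$ almost everywhere on $\{E>0\}$. Integrating up to the first time at which $E\le0$ gives $E(0)\le\tau\eta_k$. That is,
$$
\psi_k(y)-\psi_k(x)\le5\delta\|x-y\|+\tau\eta_k\qquad(x,y\in B).
$$
Let $k\to\infty$ and then $\delta\to0$. This proves the claim.

Fix $o\in\Omega_f$ and put $c_k=f_k(o)-f(o)$, which is finite for large $k$. Replacing $f_k$ by $f_k-c_k$, we conclude that $f_k\to f$ uniformly on every bounded set on which $s_f$ is bounded.

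*Step 2: sets of bounded value.* Let $B$ be bounded, with $f\le M$ on $B$. By (F1) and (F3),
$$
\|S_tx-o\|\le\|x-o\|+t\,s_f(o),
$$
and the analogous bound holds for $T^k_tx$ whenever $x\in\operatorname{dom}f_k$. So for $x\in B$, $t\le1$ and large $k$, these curves lie in a fixed ball. On this ball the two slopes differ by at most $\varepsilon_k$, where $\varepsilon_k\to0$.

Let $x\in B$ and put $A=f(x)-f(S_1x)=\int_0^1s_f(S_tx)^2\,dt$. By (F2) and (F3), the function $t\mapsto f_k(S_tx)$ is locally Lipschitz on $(0,1]$, and almost everywhere
$$
-\frac d{dt}f_k(S_tx)\le s_{f_k}(S_tx)\,s_f(S_tx)\le s_f(S_tx)^2+\varepsilon_k\,s_f(S_tx).
$$
Integrate over $[a,1]$ and let $a\downarrow0$. Lower semicontinuity of $f_k$ and the Cauchy–Schwarz inequality give
$$
(f_k-f)(x)\le(f_k-f)(S_1x)+\varepsilon_k\sqrt A. \tag{10}
$$
The numbers $A$ are bounded uniformly in $x\in B$, because $f$ is bounded below on bounded sets. By (F4), $s_f$ is bounded on $S_1B$. So Step 1 gives $\limsup_k\sup_B(f_k-f)\le0$. In particular, $f_k\le M+1$ on $B$ for large $k$.

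We may now exchange the roles of $f$ and $f_k$ in (10):
$$
(f-f_k)(x)\le(f-f_k)(T^k_1x)+\varepsilon_k\sqrt{f_k(x)-f_k(T_1^kx)} .
$$
By (F4) for $f_k$ with $z=o$, the points $T_1^kx$ lie in a fixed bounded set on which $s_f$ is bounded. By Step 1, the first term on the right tends to $0$ uniformly, and the expression under the root is uniformly bounded. Hence $\limsup_k\sup_B(f-f_k)\le0$. This proves Part 1.

### Part 2

Fix $o\in\Omega_f$, and choose $o_k\to o$ with $s_{f_k}(o_k)\to s_f(o)$. After subtracting constants, we may assume that $f_k(o_k)=f(o)$ for large $k$.

Every subsequence of $(f_k)$ has an epi-convergent subsequence [RW, Chapter 7]. It therefore suffices to show that any such limit $g$ equals $f$.

The function $g$ is lsc and convex, and $g(o)\le f(o)$. Applying (F2) at $o_k$ and passing to the limit gives $g\ge f(o)-s_f(o)\|\cdot-o\|$. So $g$ is proper and $g(o)=f(o)$.

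By Attouch's theorem [RW, Theorem 12.35], epi-convergence of proper lsc convex functions implies graphical convergence of their subdifferentials. So $\partial f_k\to\partial g$ graphically along the subsequence. Since bounded sequences of subgradients have convergent subsequences, this implies that $s_{f_k}$ epi-converges to $s_g$. Hence $s_g=s_f$, and in particular $\|p_g\|=\|p_f\|$.

Each subgradient $\zeta$ of $g$ is a limit of subgradients of the $f_k$. Passing to the limit in (7) gives $\langle\zeta,p_f\rangle\ge\|p_f\|^2$. Therefore $\langle p_g,p_f\rangle\ge\|p_f\|^2$, which forces $p_g=p_f$. By Theorem A and $g(o)=f(o)$, we conclude that $g=f$. ∎
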